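# Large orders of the ξ-expansion for the anomalous exponents of a passive scalar

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anomalous exponents of a scalar advected by a Gaussian flow that is white in time have an expansion in powers of the roughness exponent $\xi$ of the flow. Three terms are known, and the series has been expected to converge. We study all orders for two families of self-similar incompressible flows that contain Kraichnan's. The first is anisotropic, and the second is isotropic with a log-periodic spectrum. We prove that the $k$-th coefficient is at most $C^kk!$, and that this factorial growth is attained in every open set of flows close to Kraichnan's. The series therefore diverges for a generic flow in either family. The growth comes from a three-particle effect near pair collisions. Convergence for the isotropic pure power law is not decided.

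## 1. Introduction

In Kraichnan's model [1], the anomalous scaling of a passive scalar is due to zero modes of the operators that evolve its correlation functions [2, 3]. Bernard, Gawędzki and Kupiainen [4] found these modes to first order in $\xi$. For even $N$, they obtained the exponent $\zeta_N=(2-\xi)N/2-\rho_N$ of the $N$-th structure function, with

$$\rho_N=\frac{N(N-2)}{2(d+2)}\,\xi+O(\xi^2).\tag{1}$$

The terms of order $\xi^2$ and $\xi^3$ were computed in [5, 6], and the first-order result was extended to anisotropic flows in [7]. A counterpart of (1) for time-independent flows has recently been proved by Armstrong and Zahedi [8].

Much less is known about the whole series. The authors of [6] proposed, by analogy with the exactly known two-point exponents, that it has a positive radius of convergence. Instanton calculations reached the same conclusion for compressible and for frozen flows [9, 10]. The aim of this paper is to show that, close to Kraichnan's flow, convergence can only be exceptional.

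The scalar obeys $\partial_tT+u\cdot\nabla T-\kappa\Delta T=f$ in dimension $d\ge3$, with a Gaussian large-scale forcing $f$. The velocity is Gaussian, homogeneous and incompressible, and

$$\big\langle (u(x,t)-u(0,t))\otimes(u(x,t')-u(0,t'))\big\rangle=2\,\delta(t-t')\,g(x).$$

We take

$$g(x)=|x|^\xi\Big(I+\frac{\xi}{d-1}(I-\hat x\otimes\hat x)\Big)+\xi H[h](x),\qquad H[h]=(I\Delta-\nabla\otimes\nabla)\big(|x|^{2+\xi}h\big),\tag{2}$$

where $\hat x=x/|x|$. The flow of [4] is $h=0$. The function $h$ is smooth on $\mathbb R^d\setminus0$, is independent of $\xi$, and belongs to one of two spaces.

**(a)** $h$ is even and homogeneous of degree zero. The flow is scale invariant and anisotropic.

**(b)** $h$ is radial and $h(bx)=h(x)$ for a fixed $b>1$. The flow is isotropic and invariant under discrete dilations.

Both spaces carry the $C^\infty$ topology on the shell $1\le|x|\le b$, with $b=2$ in case (a). Decomposing $|x|^{2+\xi}h$ into shells shows that its Fourier transform is bounded by $C\|h\|_{C^{d+4}}|k|^{-d-2-\xi}$. The first term of (2) has spectrum of size $\xi|k|^{-d-\xi}$. Hence (2) defines a flow for $0<\xi\le1/2$ and all $h$ in

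$$\mathcal B=\{h\text{ real}:\ \|h\|_{C^{d+4}}<\varepsilon_*\},$$

provided $\varepsilon_*$ is small. Perturbation theory for the zero modes gives a formal series $\rho_N(h)=\sum_{k\ge1}\rho_{N,k}(h)\,\xi^k$, which starts with (1) when $h=0$. Our main result determines the growth of its coefficients.

**Theorem.** *Let $d\ge3$ and let $N\ge4$ be even. In case (b), assume $(d,N)\ne(6,14)$. If $\varepsilon_*$ is small enough, then for every non-empty $C^\infty$-open set $\mathcal O\subset\mathcal B$ there are $c,C>0$ such that*

$$c^k\,k!\ \le\ \sup_{h\in\mathcal O}|\rho_{N,k}(h)|\ \le\ C^k\,k!\qquad\text{for all large }k.\tag{3}$$

*For $h$ in a dense $G_\delta$ subset of $\mathcal B$,*

$$\limsup_{k\to\infty}\frac{\log|\rho_{N,k}(h)|}{\log k!}=1,\tag{4}$$

*so the radius of convergence is zero. If (4) holds for $h$, then it holds for $th$ for all $t\in[-1,1]$ outside a set of zero logarithmic capacity.*

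The theorem is a statement about the perturbation series. The relation between zero modes and structure functions is that of [2–4] and is not used in the proof.

The mechanism is as follows. A rapid modulation of the velocity spectrum gives large momenta to three particles. Their propagator is then the reciprocal of the symbol of the evolution operator. When two of them are at a small distance $y$, the symbol has the form $A+B|y|^\xi$. The integral $\int d^dy\,|y|^2/(A+B|y|^\xi)$ has poles at $\xi=-(d+2)/m$, and these accumulate at zero. The work lies in isolating this contribution and showing that nothing cancels it.

Sections 2 and 3 construct the series and prove the upper bound. Sections 4–6 treat rapid modulations, and Section 7 completes the proof. The use of potential theory in parameter space follows an idea of Ilyashenko and Pérez-Marco from the theory of normal forms [11].

## 2. Zero modes and gradient correlations

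We work with translation invariant functions of $x_1,\dots,x_N$. They live on the space $X=\{\sum x_j=0\}$ of dimension $n=(N-1)d$, with norm $|x|$, gradient $\partial=(\partial_1,\dots,\partial_N)$ and Laplacian $\Delta$. For a pair $e=\{i,j\}$ we write $x_e=x_i-x_j$. The Hopf operator is

$$\mathcal M=\mathcal L[g],\qquad \mathcal L[g]=2\sum_{i<j}g(x_i-x_j):\partial_i\partial_j .$$

Since $g$ is divergence free, $\mathcal M=-\operatorname{div}\sigma\partial$ is formally symmetric. Its symbol is

$$\sigma(p)=-2\sum_{i<j}p_i\cdot g(x_i-x_j)\,p_j,\qquad \sum p_j=0 .$$

At $\xi=0$ we have $\mathcal M=-\Delta$ and $\sigma(p)=|p|^2$.

Functions that do not depend on one of the points drop out of the structure functions. We remove them by differentiating once in each point, which corresponds to the use of gradient operators in [5].

For $S\subset\{1,\dots,N\}$ let $\mathcal D_S=\bigotimes_{j\in S}\partial_j$. In each term of $\mathcal L[g]$, a derivative $\partial_j$ with $j\notin S$ may be moved to the left of $g$. It follows that $\mathcal D_S\mathcal L[g]=\mathcal L_S[g]\mathcal D_S$, where $\mathcal L_S[g]U$ is a sum of terms of the form $\partial\partial(gU)$. Put

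$$\mathcal M_S=\mathcal L_S[g]-|x|^\xi\big(\Delta+\mathcal L_S[I]\big).$$

The bracket vanishes on the range of $\mathcal D_S$. Therefore

$$\mathcal D_S\mathcal M=\mathcal M_S\mathcal D_S,\qquad \mathcal M_S|_{\xi=0}=-\Delta .\tag{5}$$

When $S$ contains all the points, we write $\mathcal D$ and $\mathbf M$. A zero mode that is homogeneous of degree $N+\xi\gamma$, up to functions of fewer points, gives a solution of $\mathbf MU=0$ of degree $\xi\gamma$.

Here a *function of degree $\lambda$* means $|x|^\lambda u$, where $u$ is defined on the compact manifold $\Omega=(X\setminus0)/(x\sim bx)$. Its norms are those of $u$. If two degrees add up to $-n$, the pairing $\langle\cdot,\cdot\rangle$ is the integral of the product over a fundamental shell. Integration by parts then produces no boundary terms.

At an integer degree, $-\Delta$ acts on $\Omega$ as a normal elliptic operator. We denote by $\Pi$ the orthogonal projection on its kernel, so that $-\Delta+\Pi$ is invertible. In degree $0$ the kernel consists of the constants, and in degree $N$ of the harmonic polynomials of that degree.

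Apply $\mathbf M$ to $|x|^{\xi\mu}U_0$, with $U_0$ a constant tensor, and project on the constants. At first order the result is $-\xi(n-2)(\mu-\boldsymbol\Gamma(h))U_0$. For $h=0$ the angular averages give

$$\boldsymbol\Gamma(0)=\sum_{i<j}\Big(\frac{2\,\Pi^{(2)}_{ij}}{(d-1)(d+2)}-\Pi^{(0)}_{ij}\Big).$$

The operators $\Pi^{(0)}_{ij}$ and $\Pi^{(2)}_{ij}$ project the indices $i,j$ on their trace part and on their symmetric traceless part. On symmetric tensors of spin $l=0,2,\dots,N$, the eigenvalue is the known one [4, 12],

$$-\frac{N(N+d)}{2(d+2)}+\frac{(d+1)\,l(l+d-2)}{2(d-1)(d+2)} .$$

In particular, the value $\gamma_0$ at $l=0$ is a simple eigenvalue on symmetric tensors. Its eigenvector $\mathsf E$ is the sum over pairings of products of Kronecker symbols. As in [4], there is a symmetric, rotation invariant harmonic polynomial $E$ of degree $N$ with $\mathcal DE=\mathsf E$.

## 3. The expansion to all orders

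The Taylor coefficients of $g$ contain powers of $\log|x_e|$, so each order of perturbation theory costs a little regularity. Let $\delta=\min_e|x_e|/|x|$. Hardy's inequality in the $d$ variables $x_e$ [13] gives

$$\|\delta^{-t}u\|_{L^2(\Omega)}\le C\|u\|_{H^t(\Omega)},\qquad 0\le t<d/2.\tag{6}$$

Take a Whitney partition of unity on $\{\delta>0\}$. For $|t|<d/2$, the norm $\|u\|_{H^t}^2$ is equivalent to the sum of the squared $H^t$ norms of the pieces of $u$, each rescaled to unit size and weighted by $\delta^{n-2t}$. For $t\ge0$, one inequality is (6) together with the superadditivity of the Sobolev seminorm. The other follows from bounded overlap at integer $t$ and interpolation. Negative $t$ follow by duality.

Call $m(x,\xi)$ *admissible* if it is holomorphic in $\xi$ near $0$ and $|\nabla^im|\le C\delta^{-i-C|\xi|}$ for $i\le d$. An example is $g(x_e)/|x|^\xi$. Cauchy's estimate on a circle $|\xi|=c\varepsilon$, combined with the Whitney description, bounds the Taylor coefficients:

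$$\|m_ju\|_{H^{t-\varepsilon}}\le C\,(C/\varepsilon)^j\,\|u\|_{H^t}.\tag{7}$$

This holds for small $\varepsilon>0$, uniformly for $t$ in compact subsets of $(-d/2,d/2)$. The coefficient $m_0$ is bounded on $H^t$ itself.

For a formal series $u=\sum u_k\xi^k$ we use a norm of the kind employed for analytic symbols [14],

$$\|u\|_{t,\tau}=\sum_k\ \sup_{0<\varepsilon\le\varepsilon_0}(\tau\varepsilon/k)^k\,\|u_k\|_{H^{t-\varepsilon}},$$

with $\varepsilon_0$ small. In the product $m_ju_k$, split the loss $\varepsilon$ in the ratio $j:k$. The weights then factor exactly, and (7) shows that multiplication by $m-m_0$ has norm $O(\tau)$. Neumann series thus converge for small $\tau$.

Let $\mathcal G^s$ be the space of series with $\|u_k\|_{H^t}\le C_t^{k+1}k!$ for every $t<s$. A numerical series with such a bound will be called *Gevrey*. In degrees of the form integer $+\,\xi\mu$, and for $-d/2<s\le d/2$, we have shown the following.

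* Admissible series preserve $\mathcal G^s$. So do their reciprocals, if the constant term is bounded away from zero.
* $(\mathcal M+\Pi)^{-1}$ maps $\mathcal G^s$ to $\mathcal G^{s+2}$.
* $(\mathcal M_S+\Pi)^{-1}$ maps $\mathcal G^{s-2}$ to $\mathcal G^s$.

These maps are bounded in the above norms, uniformly for bounded $\mu$ and for complex $h$ with $\|h\|_{C^{d+4}}<4\varepsilon_*$.

To invert $\mathcal M$ itself in degree $N+\xi\mu$, set $\tilde G=(\mathcal M+\Pi)^{-1}$. Then

$$\xi\mathcal M^{-1}=\xi\tilde G+\tilde G\,\Pi\,\mathcal E^{-1}\Pi\,\tilde G,\qquad \mathcal E=\xi^{-1}(\Pi-\Pi\tilde G\Pi).\tag{8}$$

The finite matrix $\mathcal E$ is Gevrey, and its coefficients are polynomials in $\mu$. Its constant term is $-(2N+n-2)(\mu-\Gamma(h))$, where $\Gamma(h)$ is the matrix of anomalous dimensions of [4]. The same formula holds for $\mathbf M$, with constant term $-(n-2)(\mu-\boldsymbol\Gamma(h))$.

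For $\mathbf M$ on symmetric tensors, $\det\mathcal E$ has a unique formal root $\mu=\gamma(h)$ whose constant term is close to $\gamma_0$. This root defines the exponent:

$$\zeta_N=N+\xi\gamma(h),\qquad \rho_N(h)=-\xi\big(N/2+\gamma(h)\big).$$

Fix a small circle $\mathcal C$ around $\gamma_0$ that separates it from all other eigenvalues of $\Gamma(0)$ and $\boldsymbol\Gamma(0)$. For $\mu\in\mathcal C$ and small $h$, define

$$Z=\xi\mathcal M^{-1}\big(|x|^{\xi\mu+\xi-2}E\big),\qquad Z^*=\xi\mathcal M^{-1}\big(\mathsf E\cdot\mathcal D|x|^{-n-\xi\mu}\big),\qquad R=\big\langle\mathsf E|x|^{-n-\xi\mu},\mathcal DZ\big\rangle .$$

The function $Z^*$ has the dual degree $2-n-N-\xi\mu-\xi$, in which (8) holds by transposition. For every $S$,

$$Z,\,Z^*\in\mathcal G^{2+d/2}\subset\mathcal G^{7/2},\qquad \mathcal D_SZ,\ \mathcal D_SZ^*\in\mathcal G^{d/2}.\tag{9}$$

The first statement follows from (8). For the second, use (5), (7) and elliptic regularity order by order. They show that each coefficient of $\mathcal D_SZ$ lies in $H^t$ for all $t<d/2$. The series $(\mathcal M_S+\Pi)\mathcal D_SZ$ is smooth with Gevrey bounds, and inverting $\mathcal M_S+\Pi$ gives the claim. The same argument applies to $Z^*$.

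We shall need the constant terms at $h=0$. By (8), $Z_0\propto(\mu-\Gamma)^{-1}E$. By (5), $\mathcal DZ_0$ is $(\mu-\boldsymbol\Gamma)^{-1}$ applied to a tensor independent of $\mu$. Letting $\mu\to\infty$ identifies that tensor as a multiple of $\mathsf E$. Transposing (5) gives $Z_0^*$. Thus, with non-zero constants of proportionality,

$$\oint_{\mathcal C}Z_0\,d\mu\propto E',\quad \mathcal DE'=\mathsf E,\qquad Z_0^*\propto\frac{E^*}{\mu-\gamma_0},\quad E^*=\mathsf E\cdot\mathcal D|x|^{2-n},\tag{10}$$

where $E'$ is a polynomial of degree $N$. In particular, $\oint R\,d\mu$ has a non-zero constant term for small $h$.

By (5), $R$ is a matrix element of $\xi\mathbf M^{-1}$ in the symmetric sector. Hence each coefficient of $(\mu-\gamma(h))R$ is holomorphic inside $\mathcal C$, and

$$\oint_{\mathcal C}(\mu-\gamma(h))\,R\,d\mu=0.\tag{11}$$

This expresses $\gamma(h)$ as a ratio of Gevrey series. Its coefficients are holomorphic in $h$ and satisfy

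$$|\gamma_k(h)|\le C^{k+1}k!\qquad\text{for complex $h$ with }\|h\|_{C^{d+4}}<4\varepsilon_* .\tag{12}$$

This is the upper bound in (3).

## 4. Rapidly modulated spectra

We now expand around $h=0$. From here on, $\mathcal M$, $G=\mathcal M^{-1}$, $\sigma$, $Z$ and $Z^*$ refer to $h=0$.

In case (a), let $\varphi$ be the polar angle in the first coordinate plane of $\mathbb R^d$. Let $a\ge0$, $a\not\equiv0$, be a smooth function of $((x^1)^2+(x^2)^2)/|x|^2$ that vanishes near zero. It will be fixed in Section 6. Expressions involving $\varphi$ are understood to be cut off outside a neighbourhood of the support of $a$. In case (b), let $\varphi=2\pi\log|x|/\log b$ and $a=1$.

In both cases put $\nu=\nabla\varphi$, $\omega=\nu/|\nu|$ and $P=I-\omega\otimes\omega$. Note that $|\nu|\asymp1/|x|$. For an even integer $K$ let

$$h_K=-\frac{a\,e^{iK\varphi}}{K^2|x|^2|\nu|^2}.$$

Then

$$H[h_K]=e^{iK\varphi}\big(A+K^{-1}A'+K^{-2}A''\big),\qquad A=a|x|^\xi P,\qquad A\nu=0 .$$

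A subscript $e$ means evaluation at $x_e$. We write $V_K=\mathcal L[H[h_K]]=\sum_eV_K^e$.

Rotations in the plane in case (a), and dilations in case (b), define a circle action on $\Omega$ that commutes with $\mathcal M$. The functions $Z$ and $Z^*$ are invariant, and $V_K^e$ raises the charge by $K$.

Let $Q(K,K')$ be the coefficient of $t_1t_2t_3t_4$ in

$$\gamma(t_1h_K+t_2h_{-K}+t_3h_{K'}+t_4h_{-K'}).$$

Fix $\alpha\in[2,3]$. Let $\overline Q$ be the average of $Q$ over even $K\in[K_0,K_0+\sqrt{K_0}]$ and even $K'\in[\alpha K_0,\alpha K_0+\sqrt{K_0}]$. We shall find its behaviour as $K_0\to\infty$.

The notation $u=O(K^s)$ will mean that for every $s'>s$ there are $t>0$ and $C$ with

$$\|u_k\|_{H^t}\le K^{s'}C^{k+1}k!\qquad\text{for all }k,$$

uniformly in $\mu$ and $\alpha$. We use it in the same way for numerical series. By Section 3, such a bound is preserved by admissible factors and by the operator $\xi\,\partial G\operatorname{div}$. It is also preserved by the cut-off factor $e^{iK\varphi_e}$, whose norm on $H^t$ is at most $CK^t$ for $0\le t\le1$, by (6) and interpolation.

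**The first insertion.** For $e=\{i,j\}$ put $w=2A_e:\partial_i\partial_jZ/\sigma(\partial\varphi_e)$. We claim that

$$\partial\,GV_K^eZ=K^{-2}e^{iK\varphi_e}\big[\partial w+i(Kw+w')\,\partial\varphi_e\big]+O(K^{-5/2}),\tag{13}$$

where $w'$ is independent of $K$, and $\partial w$, $w\,\partial\varphi_e$ and $w'\partial\varphi_e$ lie in $\mathcal G^{1/2}$.

To prove this, write

$$\mathcal M(e^{iK\varphi_e}u)=e^{iK\varphi_e}\big(K^2\sigma(\partial\varphi_e)+iK\mathcal T+\mathcal M\big)u,$$

where $\mathcal T$ is of first order. Set $w'=(2A'_e:\partial_i\partial_jZ-i\mathcal Tw)/\sigma(\partial\varphi_e)$. The factor $1/\sigma(\partial\varphi_e)$ vanishes like $|x_e|^2$ and compensates the singular derivatives of $\varphi_e$. So $w$ and $w'$ are $|x_e|^2$ times admissible combinations of at most two and three derivatives of $Z$, respectively.

Replace $Z$ by its image $Z^\flat$ under the heat semigroup of $\Omega$ at time $K^{-2}$. This preserves the charge. By (9),

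$$\partial^j(Z-Z^\flat)=O(K^{j-7/2})\quad(j\le3),\qquad \partial^4Z^\flat=O(K^{1/2}).$$

For $u=K^{-2}e^{iK\varphi_e}(w^\flat+K^{-1}w'^\flat)$, the terms of order $K^0$ and $K^{-1}$ in $\mathcal Mu-V_K^eZ^\flat$ cancel. Writing $\mathcal Mw'^\flat$ in divergence form, we obtain

$$\mathcal Mu-V_K^eZ=F+\operatorname{div}F',\qquad F=O(K^{-3/2}),\quad F'=O(K^{-5/2}).$$

Both terms have charge $K$, and on this charge $G=\tilde G$. Moreover, $F$ equals $(iK)^{-1}$ times its derivative along the circle action. Therefore $\partial G(F+\operatorname{div}F')=O(K^{-5/2})$. Removing the smoothing from $\partial u$ costs the same amount, which proves (13).

**The second insertion.** Let $f=\{i,j\}$, labelled so that $j\notin e$ if $f\ne e$. Let $K_1,K_2$ be two different members of $\{\pm K,\pm K'\}$. Then

$$V^f_{K_2}GV^e_{K_1}Z=\operatorname{div}J,$$

where the only component of $J$ is $J_i=2H[h_{K_2}](x_f)\,\partial_jGV^e_{K_1}Z$.

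We have $A_f\,\partial_j\varphi_e=0$: either $j\notin e$, or $f=e$ and $A\nu=0$. The largest term of (13) therefore drops out, and

$$J=K_1^{-2}e^{i\psi}B+O(K^{-5/2}),\qquad \psi=K_1\varphi_e+K_2\varphi_f,\qquad B\in\mathcal G^{1/2}.\tag{14}$$

For $f\ne e$ we have $B_i=2A_f\partial_jw$. For $f=e$ there is the additional term $2i(K_1/K_2)\,wA'_e\partial_j\varphi_e$. The same construction applied to $Z^*$ gives $J^*$, $\psi^*$ and $B^*$.

**The middle propagator.** Unless $\psi\equiv0$, the vector $p=\partial\psi$ satisfies $|p|\asymp K(|x_e|^{-1}+|x_f|^{-1})$. For $e\ne f$ this is because each pair contains a particle that the other does not. We claim that

$$\xi\,\partial G\operatorname{div}(e^{i\psi}B)=-\xi\,e^{i\psi}\,p\,\frac{p\cdot B}{\sigma(p)}+O(K^{-1/2}).\tag{15}$$

Smooth $B$ as before, so that $B-B^\flat=O(K^{-1/2})$ and $\partial B^\flat=O(K^{1/2})$. Take $u=ie^{i\psi}\,p\cdot B^\flat/\sigma(p)$. Then

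$$-\sigma\partial u-e^{i\psi}B=e^{i\psi}Y+O(K^{-1/2}),\qquad Y=\sigma p\,\frac{p\cdot B^\flat}{\sigma(p)}-B^\flat .$$

Since $p\cdot Y=0$, the field $e^{i\psi}Y$ is, up to $O(K^{-1/2})$, the divergence of the antisymmetric tensor $e^{i\psi}(Y\otimes p-p\otimes Y)/(i|p|^2)$. Hence $\mathcal Mu-\operatorname{div}(e^{i\psi}B)=\operatorname{div}O(K^{-1/2})$, and (15) follows.

**Summation.** Denote the multilinear coefficients in $t_1,\dots,t_4$ by superscripts. By charge conservation, only $12$, $34$ and $1234$ occur. With $\mathcal I=\oint R|_{h=0}\,d\mu$, equation (11) gives

$$\mathcal I\gamma^{12}=\oint(\mu-\gamma(0))R^{12},\qquad \mathcal IQ=\oint(\mu-\gamma(0))R^{1234}-\gamma^{12}\oint R^{34}-\gamma^{34}\oint R^{12}.$$

The resolvent expansion gives

$$R^{12}=\xi\sum\langle Z^*,VGVZ\rangle,\qquad R^{1234}=\xi^3\sum\langle VGVZ^*,\,G\,VGVZ\rangle ,$$

with sums over the orderings of the charges. By (14) and (15), the term of $R^{1234}$ with given pairs and charges $K_1,K_2$ on the right, $K_1^*,K_2^*$ on the left, is

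$$\frac{\xi^3}{K_1^2K_1^{*2}}\int e^{i(\psi+\psi^*)}\,\frac{(p\cdot B)(p\cdot B^*)}{\sigma(p)}+O(K^{-9/2}).$$

If $\psi\equiv0$ we apply (15) to the other side. If both phases vanish, the term is $K^{-2}K'^{-2}$ times a fixed Gevrey series, with the same error.

The total phase has the form $K(\varphi_e-\varphi_{e'})+K'(\varphi_f-\varphi_{f'})$. The average of $e^{iK(\varphi_e-\varphi_{e'})}$ over $K$ is bounded by

$$\min\big(1,\ CK_0^{-1/2}\,|\sin(\varphi_e-\varphi_{e'})|^{-1}\big).$$

If $e\ne e'$, then $x_e$ and $x_{e'}$ are independent coordinates, and this bound has a small power of $1/K_0$ as its norm in every $L^q$ with $q<\infty$. The amplitudes multiplied by $K_0^4$ are Gevrey in some $L^q$ with $q>1$, and are Lipschitz in $K/K_0$ and $K'/K_0$. So only terms with vanishing total phase survive the average. The same argument applies to $R^{12}$ and $R^{34}$, whose averages are independent.

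Most of the surviving terms have a trivial dependence on $\alpha$.

* Products of second-order terms, and terms with $e=f$, give Laurent polynomials in $\alpha$.
* If $e$ and $f$ are disjoint, then $p\cdot B=0$, because $A_f\nu_f=0$.

There remain the pairs with one common point. By symmetry we may take $e=\{1,2\}$ and $f=\{1,3\}$. Define

$$T=\frac{(A_e:\partial_1\partial_2)(A_f\nu_e\cdot\partial_3)Z}{\sigma(\partial\varphi_e)},\qquad \tilde T=\frac{(A_f:\partial_1\partial_3)(A_e\nu_f\cdot\partial_2)Z}{\sigma(\partial\varphi_f)},$$

where the derivatives act only on $Z$. Define $T^*$ and $\tilde T^*$ in the same way from $Z^*$. For the charges $K$ on $e$ and $-K'$ on $f$, the two orderings contribute $4(T/K-\tilde T/K')$ to $K_1^{-2}\,p\cdot B$. We conclude that, for some $\delta_0>0$,

$$K_0^4\,\overline Q=q(\alpha)+O(K_0^{-\delta_0}),\qquad q(\alpha)=q^\circ(\alpha)+\xi^3\big(\Phi(\alpha)+\Phi(-\alpha)\big).\tag{16}$$

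Here $q^\circ$ is a Laurent polynomial with Gevrey coefficients, and

$$\Phi(\alpha)=\int\frac{W}{D},\qquad D=\frac{\sigma(\partial\varphi_e-\alpha\,\partial\varphi_f)}{|x_e|^\xi(|\nu_e|^2+|\nu_f|^2)},$$

$$W=\frac{32N(N-1)(N-2)}{\mathcal I\,|x_e|^\xi(|\nu_e|^2+|\nu_f|^2)}\oint(\mu-\gamma(0))\Big(T-\frac{\tilde T}{\alpha}\Big)\Big(T^*-\frac{\tilde T^*}{\alpha}\Big)d\mu .$$

## 5. Large orders and pair collisions

In this section we prove that the coefficients of $q$ satisfy

$$\max_{\alpha\in[2,3]}|q_k(\alpha)|\ge(ck)^k\qquad\text{for all large }k.\tag{17}$$

The difficulty is that $W$ is only known to be Gevrey, so it might cancel the growth produced by $1/D$. We avoid this by moving $\alpha$ close to a complex zero of $D$.

We use the two-constants theorem [15] in the following form. Suppose $F$ is holomorphic on a domain, $|F|\le M_1$ throughout, and $|F|\le M_2\le M_1$ on an arc inside it. Then $|F|\le M_2^\theta M_1^{1-\theta}$ on any given compact subset, with $\theta>0$ depending only on the geometry.

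Put $y=x_e-x_f$ and $\ell=\log(|x_e|/|y|)$. Explicitly,

$$\sigma(\partial\varphi_e-\alpha\,\partial\varphi_f)=2\big[\nu_e\cdot g_e\nu_e+\alpha^2\,\nu_f\cdot g_f\nu_f-\alpha\,\nu_e\cdot(g_e+g_f-g(y))\nu_f\big].\tag{18}$$

At $\xi=0$ its roots are $\alpha=e^{\pm i\chi}|\nu_e|/|\nu_f|$, with $\chi\in[\pi/3,2\pi/3]$. The higher coefficients satisfy

$$|D_j|\le(C\Lambda)^j,\qquad \Lambda=1+|\ell|+\big|\log(|x_e|/|x_f|)\big| .$$

The series $W$ is Gevrey in some $L^q$ with $q>1$, and $\Lambda^k$ has norm at most $(Ck)^k$ in the dual space. Hence $q_k$ is holomorphic in the sector $|\arg\alpha|<\pi/3$, and is bounded by $(Ck)^k$ on its compact subsets.

Let $\alpha_0=e^{i\pi/3}$. For large $L$, the arc

$$\mathcal A=\{\alpha_0(1+e^{i\chi}/L):\ -2\pi/3\le\chi\le-\pi/3\}$$

lies in the sector. By the two-constants theorem, it is enough to prove (17) with $\mathcal A$ in place of $[2,3]$, for one fixed $L$.

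**Away from the collision.** Fix a small $\eta>0$. Let $\Psi_k(\alpha)$ be the part of the coefficient $\Phi_k(\alpha)$ that comes from the region $\ell>\eta k$.

On $\mathcal A$ we have $|D_0|\ge c/L$. We have $|D_0|\ge c$ if $|\nu_e|/|\nu_f|\notin[1/4,4]$. In the integral for $\Phi(-\alpha)$ we also have $|D_0|\ge c$ when $\ell>\eta k$. In what remains outside $\Psi_k$, we have $\Lambda\le\eta k+C$. Expanding $1/D$ geometrically, we find for large $k$

$$|q_{k+3}-\Psi_k|\le\big(C_1(1+L\eta)k\big)^k\quad\text{on }\mathcal A,\tag{19}$$

with $C_1$ independent of $L$ and $\eta$.

**Near the collision.** For large $\ell$, (18) gives

$$D_0=(\alpha-\alpha_0)(\alpha-\bar\alpha_0)+\vartheta,\qquad|\vartheta|\le Ce^{-\ell},$$

$$D-D_0=\alpha(e^{-\xi\ell}-1)+O(|\xi|)\qquad(|\xi|\ell\le1).\tag{20}$$

So $\Psi_k$ is holomorphic on the annulus $Ce^{-\eta k}<|\alpha-\alpha_0|<1/2$, where it satisfies

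$$|(\alpha-\alpha_0)^{k+1}\Psi_k|\le(Ck)^k.\tag{21}$$

We shall compute the Laurent coefficient

$$\lambda_k=\frac1{2\pi i}\oint_{|\alpha-\alpha_0|=1/k}(\alpha-\alpha_0)^k\,\Psi_k\,d\alpha .$$

The factors $A_f\nu_e$ and $A_e\nu_f$ vanish linearly at $y=0$, for every $\xi$. By (9), $W$ is therefore bounded by $|y|^2$ times products of two series in $\mathcal G^{d/2}$. Inequality (6) with $t=d/2-1/4$ gives

$$\int_{\ell>1}|W_j|\,e^{(d+3/2)\ell}\le C^{j+1}j!\,.\tag{22}$$

We first show that $\vartheta$ may be dropped. Let $|\alpha-\alpha_0|=1/k$ and

$$|\xi|\le\frac{\sqrt3\,(1-C'/k)}{k(\ell+C)},$$

with $C$ and $C'$ large. Since $|\alpha_0-\bar\alpha_0|=\sqrt3$, (20) shows that $|D|$ and $|D-\vartheta|$ are both at least $k^{-2}$. By Cauchy's estimate, for $m\le k$ the coefficient of $\xi^m$ in $1/D-1/(D-\vartheta)$ is at most

$$Ck^4e^{-\ell}\big(k(\ell+C)/\sqrt3\big)^m .$$

Combine this with (22) and with $e^{-(d+5/2)\ell}(\ell+C)^m\le C\,m!\,(d+5/2)^{-m}$. Dropping $\vartheta$ changes $\lambda_k$ by at most

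$$Ck^3\sum_{j\le k}\Big(\frac Ck\Big)^j\frac{j!\,(k-j)!}{(\sqrt3\,(d+5/2))^{k}}\ \le\ \frac{Ck^3\,k!}{(\sqrt3\,(d+5/2))^{k}} .\tag{23}$$

Once $\vartheta$ is dropped, a pole of order $k+1$ at order $\xi^k$ requires $k$ factors $D_1$ and the constant term $W_0$. The unknown coefficients $W_1,W_2,\dots$ thus disappear, and we are left with

$$(\alpha_0-\bar\alpha_0)^{-k-1}\int_{\ell>\eta k}W_0\,(-D_1)^k\Big|_{\alpha=\alpha_0}.\tag{24}$$

Using (18) and $(1-\alpha_0)^2=-\alpha_0$, we get

$$-D_1=\alpha_0(\ell+\ell_0)+O(\ell e^{-\ell}),\qquad \ell_0=\frac{(\omega_e\cdot\hat y)^2-(\omega_e\cdot\hat x_e)^2}{d-1}.$$

It is important that $\ell_0$ is real.

The integrand of (24) is exactly homogeneous, so we may integrate over the cross-section $|x_e|=1$. To first order in $y$ we have $P_f\omega_e=-P_e\omega_f=y\cdot\nabla\omega$. This vector is orthogonal to $\omega$; let $v$ be its direction. By (10), integration over $x_4,\dots,x_N$ gives

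$$\int W_0\,dx_4\cdots dx_N=c_0\,(1+\alpha_0^{-1})^2\,a(x_e)^4\,|y\cdot\nabla\omega|^2\,\mathcal J+O(|y|^3),\qquad c_0\ne0,\tag{25}$$

where

$$\mathcal J=\int(\mathcal KE')(\mathcal KE^*)\,dx_4\cdots dx_N\Big|_{x_2=x_3},\qquad \mathcal K=(\partial_1\cdot P\partial_2)(v\cdot\partial_3).$$

The terms with $\tilde T$ or $\tilde T^*$ lead to the same integral. This is seen by integrating by parts as in the next section, and using the symmetry of $\mathsf E$ and the symmetry between the points $2$ and $3$.

We show in Section 6 that $\mathcal J$ is real, non-zero and of constant sign on the support of $a$. Now choose $\eta<1/(2d+4)$. Then

$$\int_{\eta k}^\infty e^{-(d+2)\ell}(\ell+\ell_0)^k\,d\ell\ \sim\ e^{(d+2)\ell_0}\frac{k!}{(d+2)^{k+1}},$$

and there is no cancellation in the angular integrals. So (24) dominates (23), and for large $k$

$$|\lambda_k|\ge\frac{c\,k!}{(\sqrt3\,(d+2))^k}.$$

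Apply the two-constants theorem to $(\alpha-\alpha_0)^{k+1}\Psi_k$ on the annulus $1/(2L)<|\alpha-\alpha_0|<2/L$, using (21). The mean of this function over the middle circle is $\lambda_k$. After rescaling, the geometry does not depend on $L$. Therefore

$$\max_{\mathcal A}|\Psi_k|\ge(c_1Lk)^k\qquad\text{for large }k,$$

with $c_1$ independent of $L$ and $\eta$. Take $\eta$ small and then $L$ large, so that $C_1(1+L\eta)<c_1L/2$. Together with (19), this proves (17).

## 6. The collision amplitude

It remains to evaluate $\mathcal J$. The function $E^*$ carries one derivative in each of $x_4,\dots,x_N$. Integrating by parts moves these derivatives onto $\mathcal KE'$, which becomes a constant tensor. The remaining integral of $|x|^{2-n}$ is the Green function $G_3$ of the three-particle Laplacian. Hence

$$\mathcal J\propto t(\partial_1,\partial_2,\partial_3)\,\mathcal K\,G_3\big|_{x_2=x_3}.$$

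The symmetric trilinear form $t$ is obtained by contracting $P\otimes v$ with $\mathsf E$, and the result with $\mathsf E$ again. In this section, constants of proportionality are non-zero and depend only on $N$ and $d$.

The tensor $\mathsf E$ is proportional to the mean of $u^{\otimes N}$ over unit vectors $u$. The cubic form $t(z)=t(z,z,z)$ is therefore proportional to the mean over unit vectors $u,u'$ of

$$(u\cdot Pu)\,(v\cdot u)\,(u\cdot u')^{N-3}\,(u'\cdot z)^3 .$$

By the Funk–Hecke formula, the kernel $(u\cdot u')^j$ with odd $j$ multiplies harmonics of degree three by $(j-1)/(j+d+1)$ relative to those of degree one. Using this for $j=N-3$ and for $j=3$, we may take

$$t(z)=(z\cdot\mathsf Bz)(v\cdot z),\qquad \mathsf B=\beta I-r\,\omega\otimes\omega,$$

$$r=\frac{2(N-4)}{(N+d-2)(d+4)},\qquad \beta=\frac{d+1+r}{d+2}.$$

Pass to Fourier variables $p_1=k$ and $p_{2,3}=(-k\pm\sqrt3\,k')/2$. Then

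$$8\,t(p_1,p_2,p_3)=t(k+ik')+t(k-ik').$$

The part of the symbol of $\mathcal K$ that is even in $k'$ is proportional to

$$l(k,k')=(k\cdot Pk)(v\cdot k)-3\,(k\cdot Pk')(v\cdot k').$$

Write the propagator as $\int_0^\infty e^{-3s(k^2+k'^2)/2}ds$, complete the square and rescale. The variables become $k=m+\mathsf g$ and $k'=\mathsf g'$, where $\mathsf g,\mathsf g'$ are independent standard Gaussian vectors and $m=ix_e/\sqrt{3s}$. The integral over $s$ gives $-m^2/2$ a Gamma distribution of shape $d+2$, so

$$\langle m^2\rangle=-2(d+2),\qquad\langle m^4\rangle=4(d+2)(d+3).$$

Gaussian integration by parts gives $\mathcal J\propto\big\langle t(m+\partial_z)\,\bar l(z)|_{z=0}\big\rangle$. Here $\bar l(z)$ is the mean of $l(m+\mathsf g+z,\ \mathsf g'+iz)$ over $\mathsf g$ and $\mathsf g'$. When $x_e\perp v$,

$$\bar l(z)=\big[m\cdot Pm+d-2+5\,m\cdot Pz+4\,z\cdot Pz\big]\,(v\cdot z),$$

and therefore

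$$\mathcal J\propto\big\langle(m\cdot\mathsf Bm)(m\cdot Pm+d-2)+10\beta\,m\cdot Pm+8\beta(d+1)\big\rangle.\tag{26}$$

**Case (a).** The vector $\omega$ is azimuthal, and $v$ is radial in the plane. As $x_e$ approaches the subspace $x^1=x^2=0$, it becomes orthogonal to both. In this limit (26) equals

$$\beta\big[4(d+2)(d+3)-2(d+2)(d+8)+8(d+1)\big]=2\beta\,d(d+4)>0 .$$

We choose $a$ supported close enough to that subspace. By continuity, $\mathcal J$ then has a constant sign on its support.

**Case (b).** Now $x_e$ is parallel to $\omega$. For every $v$, (26) equals

$$8\beta(d+1)-2(d^2-4)(\beta-r)=\frac{2(d+1)}{d+2}\,\big(8+4d-d^2+d^2r\big).$$

Since $0\le r<2/(d+4)$, this is positive for $d\le5$ and negative for $d\ge7$. For $d=6$ it vanishes only when $r=1/9$, that is, when $N=14$. This is the case excluded in the theorem.

## 7. Generic divergence

Take $K_0=e^{C_0k}$ in (16), with $C_0$ large. At order $\xi^k$, the error is then smaller than half of the lower bound (17). So for every large $k$ there are $K,K'\le4K_0$ with

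$$|Q_k(K,K')|\ge\tfrac12K_0^{-4}(ck)^k .\tag{27}$$

The frequencies needed are only exponentially large in $k$. Any fixed power of them changes only the constant $c$.

Let $\mathcal O\subset\mathcal B$ be open and let $h_0\in\mathcal O$. For some $m\ge d+4$, the set $\mathcal O$ contains a $C^m$-neighbourhood of $h_0$. Since $\|h_K\|_{C^m}\le CK^m$, we may apply Cauchy's estimate in $t_1,\dots,t_4$ on circles of radius $cK_0^{-m}$. By (27), there are real $h'$ and $h''$, depending on $k$, such that

$$\|h'\|_{C^m},\ \|h''\|_{C^m}\le\varepsilon_*/2,\qquad|\gamma_k(h'+ih'')|\ge(ck)^k .$$

By (12), the function $\gamma_k(z_0h_0+z_1h'+z_2h'')$ is bounded by $(Ck)^k$ on the polydisc $|z_j|<2$. It is at least $(ck)^k$ in modulus at $(0,1,i)$. Apply the two-constants theorem in each variable in turn. In any fixed real box around $(1,0,0)$, the function is at least $(c'k)^k$ in modulus at some point. A small enough box is mapped into $\mathcal O$ for all $k$. This proves the lower bound in (3).

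For each $j$, consider the set of $h\in\mathcal B$ such that $|\gamma_k(h)|>(k/\log k)^k$ for some $k\ge j$. It is open, and it is dense by (3). By Baire's theorem the intersection of these sets is a dense $G_\delta$. On it, (4) holds by (12).

Finally, suppose that $h$ satisfies (4). With $C$ as in (12), the functions

$$t\longmapsto\frac1{\log k!}\,\log\frac{C^{k+1}k!}{|\gamma_k(th)|}$$

are non-negative and superharmonic in $|t|<2$. Along a subsequence, their values at $t=1$ are summable. The sum over this subsequence is superharmonic and not identically infinite, so it is finite outside a set of zero capacity [15]. Outside that set, (4) holds for $th$. This completes the proof of the theorem.

We end with a comparison with the earlier arguments for convergence. The exact exponents used in [6] belong to the two-particle problem, and the instanton of [9] has only two moving particles. The term $\Phi$ responsible for (3) needs three particles with large momenta, so neither argument sees it.

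Our proof does not determine the growth of $\rho_{N,k}(0)$. Nor does it cover analytic $h$, whose harmonics of order $e^{C_0k}$ are too small. It does have a consequence for the flow of [4]. By (27), the fourth-order responses of its exponents to a change of the spectrum cannot be holomorphic in a common disc around $\xi=0$ with bounds polynomial in the frequency. Any proof of convergence for that flow would have to use a property that is destroyed by arbitrarily small smooth perturbations of the covariance.
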